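\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\title{Complete Colorings of Irreducible Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{irreducible} if no two of its vertices have the same neighborhood. Hell and Miller proved in 1976 that the order of such a graph is bounded in terms of its achromatic number. In 1981 M\'at\'e showed that every irreducible graph on $n$ vertices has achromatic number $\Omega(\log n/\log\log n)$, whereas an example of Erd\H{o}s has achromatic number at most $\log_2 n+2$. We close this gap and solve the extremal problem exactly for all large values. An irreducible graph with achromatic number $k\ge 52$ has at most $3\cdot 2^{k-2}+k-2$ vertices. This bound is attained, and we describe all graphs attaining it.
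\end{abstract}

\section{Introduction}
Throughout, graphs are finite, simple and undirected. We write $N(v)$ for the open neighborhood of a vertex $v$, and $N(D)$ for the union of the neighborhoods of the vertices in a set $D$. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. They are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

A partition of the vertices of $G$ into pairwise adjacent independent sets is a \emph{complete coloring}, and the largest possible number of parts is the \emph{achromatic number} $\Psi(G)$. The parameter goes back to~\cite{HHP}; see~\cite{Edw} for a survey. Complete bipartite graphs show that $\Psi$ can be small on arbitrarily large graphs. These graphs have many \emph{twins}, that is, distinct vertices with equal neighborhoods. A graph without twins is called \emph{irreducible}.

Hell and Miller~\cite{HM} proved that for every $k$ only finitely many irreducible graphs have achromatic number $k$. Their theorem underlies the linear-time recognition of graphs with a fixed achromatic number~\cite{FHHM}, and it raises the problem of finding the largest order $v(k)$ of such a graph. M\'at\'e~\cite{Mate} proved that an irreducible graph on $n$ vertices satisfies
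$$\Psi(G)\ge \left(\tfrac12-o(1)\right)\frac{\log n}{\log\log n},$$
and he reported an example of Erd\H{o}s with $\Psi(G)\le \log_2 n+2$. This places $v(k)$ between $\Omega(2^k)$ and $k^{(2+o(1))k}$. A lower bound of M\'at\'e's order later entered the approximation algorithm of Kortsarz and Krauthgamer~\cite{KK}. To our knowledge, the factor $\log\log n$ between the two estimates has remained since 1981.

A related problem was solved by Cambie and Wagner~\cite{CW}, who showed that the least number of maximal independent sets in an irreducible graph is logarithmic in its order. The classes of a complete coloring extend to distinct maximal independent sets, so this number bounds $\Psi$ from above, and their result gives no lower bound on $\Psi$.

Our main result is that $v(k)=3\cdot 2^{k-2}+k-2$ for all $k\ge 52$, and that $v(k)\le 3\cdot 2^{k-2}+4k^8$ for all $k\ge 2$ (Theorem~\ref{main}). For $k\ge 52$ the extremal graphs are exactly those given by a simple construction (Proposition~\ref{construction}). As a consequence we determine, for every large $n$, the least achromatic number of an irreducible graph on $n$ vertices. In particular, it exceeds $\log_2 n$ (Corollary~\ref{inverse}).

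The method has a parallel in the work of Felsner, Hochst\"attler, Knauer and Steiner on complete acyclic colorings~\cite{FHKS}. They obtain a complete coloring by giving every pair of colors its own witness, in their case a cycle, and then extending from an induced subgraph to the whole graph. A bounded coloring parameter thus rules out a large supply of disjoint witnesses, and from this they derive a small set whose deletion leaves a forest. We take all witnesses to be single vertices of one independent set, so that they cannot conflict with each other (Lemma~\ref{link}). The resulting deletion statement is that after removing $O(k^6)$ vertices from an independent set, any two neighborhoods in the rest are equal or far apart (Lemma~\ref{clean}). Its proof also uses induced matchings, a standard source of complete colorings, variants of which appear in~\cite{Mate,KK}.

\paragraph{Structure of the paper:}
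Section~\ref{sec:first} presents the extremal graphs in Subsection~\ref{subsec:examples} and the two tools just mentioned in Subsection~\ref{subsec:traces}. The upper bound is proved in Section~\ref{sec:main}. In Section~\ref{sec:discuss} we draw two consequences and comment on small values of $k$.

\section{First observations and tools}\label{sec:first}
We begin with the constructions of complete colorings on which everything else rests.

\subsection{Partial colorings and the extremal graphs}\label{subsec:examples}
A \emph{partial complete coloring} is a family of non-empty, pairwise disjoint and pairwise adjacent independent sets, called its \emph{classes}. The following facts are well known.

\begin{observation}\label{basic}
Let $G$ be a non-empty graph.
\begin{enumerate}
\item A partial complete coloring of $G$ has at most $\Psi(G)$ classes. In particular, $\Psi(H)\le\Psi(G)$ for every induced subgraph $H$ of $G$.
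\item Every set $X\subseteq V(G)$ has an independent subset of size at least $|X|/\Psi(G)$.
\item Every induced matching of $G$ has fewer than $\binom{\Psi(G)+1}{2}$ edges.
\end{enumerate}
\end{observation}
\begin{proof}
For the first statement, go through the uncolored vertices. Put each into a class in which it has no neighbor, or into a new class if there is no such class. The second statement holds because a proper coloring with the fewest colors is complete. If the third failed, we could assign to each pair out of $\Psi(G)+1$ colors its own matching edge and give these two colors to its ends, contradicting the first.
\end{proof}

For a graph $F$, let $G(F)$ be obtained from $F$ as follows. For each $i\in\{0,1,2\}$ and each $S\subseteq V(F)$, add a vertex $(i,S)$ and join it to the vertices of $S$. The new vertices with first coordinate $i$ form \emph{layer $i$}. Finally, make layer $1$ complete to layer $2$. We put
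$$g(k):=3\cdot 2^{k-2}+k-2 .$$

\begin{proposition}\label{construction}
If $k\ge 2$ and $F$ has $k-2$ vertices, then $G(F)$ is irreducible, has $g(k)$ vertices, and satisfies $\Psi(G(F))=k$.
\end{proposition}
\begin{proof}
The number of vertices is clear. A vertex $b\in V(F)$ is the only neighbor of $(0,\{b\})$, so it has no twin. Two vertices $(i,S)$ and $(j,S')$ are distinguished by a vertex of $F$ if $S\neq S'$, and by $(1,\emptyset)$ or $(2,\emptyset)$ if $i\ne j$.

In a complete coloring, at most $k-2$ classes meet $V(F)$. Every other class avoids layer $1$ or layer $2$, and two of these classes that avoid the same one of the two layers are not adjacent. Hence $\Psi(G(F))\le k$. Conversely, the sets $\{b,(0,V(F)\setminus\{b\})\}$ for $b\in V(F)$, together with $\{(1,V(F))\}$ and $\{(2,V(F))\}$, form a partial complete coloring with $k$ classes.
\end{proof}

\subsection{Traces on independent sets}\label{subsec:traces}
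From here until the end of the proof of Theorem~\ref{main}, we fix a graph $G$ with vertex set $V$ and $\Psi(G)=k\ge 2$, and we set
$$d:=2k^2,\qquad p:=3k^6 .$$
Two sets are \emph{far} if their symmetric difference has at least $d$ elements. The \emph{trace} of a set $D$ on a set $A$ is $N(D)\cap A$, and the trace of a vertex $v$ is $N(v)\cap A$. Our induction will use the following relative version of the achromatic number.

\begin{definition}
For $U\subseteq V$, let $\rho(U)$ be the largest number of classes in a partial complete coloring of $G$ all of whose classes meet $U$.
\end{definition}

The classes may contain vertices outside $U$. We have $\rho(U)\le\rho(V)=k$, and $\rho(U)=0$ exactly when $U=\emptyset$.

\begin{definition}
Let $A\subseteq U\subseteq V$, where $A$ is independent. A \emph{seed} for $(A,U)$ is a possibly empty independent set $D\subseteq V\setminus A$ such that $D\cap U\neq\emptyset$ or $|A\setminus N(D)|\ge d$.
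\end{definition}

\begin{lemma}\label{link}
Let $D_1,\dots,D_\ell$ be pairwise disjoint seeds for $(A,U)$. If any two of them are adjacent or have far traces on $A$, then $\ell\le\rho(U)$.
\end{lemma}
\begin{proof}
We may assume $\ell\le k+1$, since the statement for $k+1$ seeds already excludes any larger family. For every non-adjacent pair $D_i,D_j$, choose a witness in the symmetric difference of their traces. For every $D_i$ disjoint from $U$, choose a vertex of $A\setminus N(D_i)$. We make at most $\binom{k+1}{2}+k+1\le d$ choices, each among at least $d$ candidates, so the chosen vertices can be taken distinct.

The witness of a pair has a neighbor in exactly one of the two seeds. Add it to the other one. Add the vertex chosen for a single seed to that seed. The enlarged sets are independent, because $A$ is independent and no added vertex has a neighbor in the seed it joins. They are pairwise disjoint and pairwise adjacent, and each of them meets $U$.
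\end{proof}

Call an independent set $A$ \emph{clean} if any two distinct members of the family
$$\{\emptyset,A\}\cup\{N(v)\cap A : v\in V\}$$
are far.

\begin{lemma}\label{clean}
Every independent set $A$ has a clean subset with at least $|A|-p$ vertices.
\end{lemma}
\begin{proof}
Choose a maximal set $C\subseteq V\setminus A$ of vertices whose traces on $A$ are pairwise far. Lemma~\ref{link} with $U=V$ gives $|C|\le k$. By maximality, for each $v\in V\setminus A$ we can fix $c(v)\in C$ such that
$$E_v:=\bigl(N(v)\,\triangle\, N(c(v))\bigr)\cap A$$
has fewer than $d$ elements. Let $E$ be the union of all sets $E_v$, and let $Y\subseteq V\setminus A$ be inclusion-minimal with $\bigcup_{y\in Y}E_y=E$. For each $y\in Y$ there is then a vertex $x_y\in E_y$ that lies in no other $E_{y'}$ with $y'\in Y$.

Fix $c\in C$ and consider the vertices $y\in Y$ with $c(y)=c$. If $y,y'$ are two of them, then $y'$ agrees with $c$ on being adjacent to $x_y$, while $y$ disagrees. Hence exactly one of $y,y'$ is adjacent to $x_y$. Let $Y^+$ consist of those $y$ under consideration that are adjacent to $x_y$, and let $Y^-$ consist of the others.

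The sets $\{y,x_y\}$ with $y\in Y^-$ form a partial complete coloring, so $|Y^-|\le k$. If $J\subseteq Y^+$ is independent, then the edges $yx_y$ with $y\in J$ form an induced matching. Observation~\ref{basic} therefore gives $|Y^+|\le k\bigl(\binom{k+1}{2}-1\bigr)$, and so $|Y^+|+|Y^-|\le k^3$. Summing over $c\in C$, we obtain $|Y|\le k^4$ and $|E|\le dk^4$.

On $A\setminus E$, every $v\in V\setminus A$ has the same trace as $c(v)$, and every vertex of $A$ has empty trace. The traces, together with $\emptyset$ and the ground set $A\setminus E$, thus form a family of at most $k+2$ sets. While two distinct members are not far, delete their symmetric difference from the ground set and from all members. Each step deletes fewer than $d$ vertices and reduces the number of members. After at most $k+1$ steps the ground set is clean, and in total we have deleted at most $dk^4+d(k+1)\le p$ vertices.
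\end{proof}

\section{Upper Bounds for the Order of Irreducible Graphs}\label{sec:main}
We now show that the graphs of Proposition~\ref{construction} are the largest ones.

\begin{theorem}\label{main}
Let $G$ be an irreducible graph with $n$ vertices and $\Psi(G)=k\ge 2$.
\begin{enumerate}
\item We have $n\le 3\cdot 2^{k-2}+4k^8$.
\item If $k\ge 52$, then $n\le 3\cdot 2^{k-2}+k-2$. Equality holds if and only if $G$ is isomorphic to $G(F)$ for some graph $F$ on $k-2$ vertices.
\end{enumerate}
\end{theorem}

The proof bounds $|U|$ in terms of $\rho(U)$ for every $U\subseteq V$. Removing a nearly maximum independent set from $U$, along with a few further vertices, lowers $\rho$. If that independent set is small, induction applies. If it is large, it accounts for all available colors, and this forces a rigid structure on $U$.

The next two lemmas share the following setting. The graph $G$ is irreducible, $U\subseteq V$ is non-empty, and $\ell:=\rho(U)$. Applying Lemma~\ref{clean} to a largest independent subset of $U$, we fix a clean set $A\subseteq U$ such that
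\begin{equation}\label{nearmax}
\text{every independent subset of $U$ has at most $|A|+p$ vertices.}
\end{equation}
All traces are taken on $A$, and all seeds are seeds for $(A,U)$. Let $T_1,\dots,T_m$ be the distinct traces of single vertices other than $\emptyset$ and $A$, and let $K_i$ be the set of vertices of $G$ with trace $T_i$. To each $x\in A$ we assign the vector $(x_1,\dots,x_m)\in\{0,1\}^m$ with $x_i=1$ if and only if $x\in T_i$. This vector determines $N(x)$, so distinct vertices of $A$ receive distinct vectors.

Suppose $m\ge1$ and choose $b_i\in K_i$ for each $i$. Since $A$ is clean, the sets
$$\emptyset,\ \{b_1\},\ \dots,\ \{b_m\}$$
are pairwise disjoint seeds with pairwise far traces. We call them a \emph{standard family}.

\begin{lemma}\label{peel}
Let $U'$ be the set of vertices of $U$ that have a neighbor in $A$. Then
\begin{enumerate}
\item $|A|\le 2^m$ and $m\le \ell-1$,
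\item $|U|\le |A|+|U'|+kp$,
\item $\rho(U')\le\ell-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from the distinctness of the vectors and, if $m\geq 1$, from Lemma~\ref{link} applied to a standard family.

If $J\subseteq U\setminus(A\cup U')$ is independent, then so is $A\cup J$, and~\eqref{nearmax} gives $|J|\le p$. Observation~\ref{basic} now yields the second statement.

For the third, take a partial complete coloring with $\rho(U')$ classes, all meeting $U'$. In each class mark one vertex of $U'$, and for each pair of classes mark the ends of one edge between them. Discard the unmarked vertices. This leaves a partial complete coloring on a set $W$ of at most $k^2$ vertices. As $A$ is clean, every vertex of $U'$ has at least $d>k^2$ neighbors in $A$. Hence $A\setminus W$ is adjacent to every class and can be added as a further class. (If $U'=\emptyset$, the statement holds because $\ell\ge1$.)
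\end{proof}

\begin{lemma}\label{rigid}
If $|A|>\frac{5}{16}\,2^{\ell}+2d$, then at least one of the following holds.
\begin{enumerate}
\item $|U|\le \frac58\, 2^\ell+4k^7$.
\item $|U|\le g(\ell)$. Moreover, if equality holds and $U=V$, then $G$ is isomorphic to $G(F)$ for some graph $F$ on $k-2$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|A|>2^{\ell-2}$, Lemma~\ref{peel} gives $m=\ell-1$. The hypothesis becomes
\begin{equation}\label{dense}
|A|>\tfrac58\,2^m+2d ,
\end{equation}
and in particular $m\ge2$. A standard family has $\ell$ members. By Lemma~\ref{link}, there is no larger family of pairwise disjoint seeds any two of which are adjacent or have far traces. We will repeatedly obtain a contradiction by enlarging a standard family.

Let $K_0$ be the set of vertices outside $A$ with empty trace, and let $K_*$ be the set of vertices with trace $A$. Then $V$ is the disjoint union of $A,K_0,K_1,\dots,K_m,K_*$. Put
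$$I:=\{i\in\{1,\dots,m\} : |K_i|\ge2\},\qquad t:=|I|,$$
and let $B$ be the union of the one-element sets among $K_1,\dots,K_m$. Thus $|B|=m-t$. For $i\in I$, a standard family can be chosen to avoid any given vertex of $K_i$.

\paragraph{Claim 1:} \emph{The sets $K_0,\dots,K_m$ are independent. Every vertex of $K_0$ is complete or anticomplete to each of $K_1,\dots,K_m$. The set $K_*$ is disjoint from $U$ and complete to $U\setminus B$.}
\begin{proof}
If $y,y'\in K_i$ were adjacent, we could replace $\{b_i\}$, or $\emptyset$ when $i=0$, by the two adjacent seeds $\{y\}$ and $\{y'\}$. If $z\in K_0$ had a neighbor $y$ and a non-neighbor $y'$ in $K_i$ with $i\ge1$, we could replace $\{b_i\}$ by the adjacent seeds $\{y\}$ and $\{y',z\}$, both of trace $T_i$.

Let $z\in K_*$. If $z\in U$, then $\{z\}$ is a seed with trace $A$ and could be added to a standard family. Suppose that $z$ has a non-neighbor $u\in U\setminus B$. Then $u\in K_i$ with $i\in I\cup\{0\}$. The set $\{z,u\}$ is a seed with trace $A$ and could be added to a standard family avoiding $u$.
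\end{proof}

Call a pair of distinct indices $i,j\in I$ \emph{loose} if there are non-adjacent vertices $u\in K_i$ and $v\in K_j$, at least one of which belongs to $U$.

\paragraph{Claim 2:} \emph{There is at most one loose pair. If there is one, its indices can be named $i,j$ so that $|T_i\setminus T_j|<d$ and all vertices of $K_j\cap U$ have the same neighbors in $K_i$.}
\begin{proof}
Let $\{i,j\}$ be loose, with $u,v$ as in the definition. The seed $\{u,v\}$ cannot be added to a standard family avoiding $u$ and $v$. Its trace $T_i\cup T_j$ is far from $\emptyset$, so there is an index $h\in\{1,\dots,m\}$ such that $T_i\cup T_j$ and $T_h$ are not far.

For any such $h$, all but fewer than $d$ vertices $x\in A$ satisfy $x_h=\max\{x_i,x_j\}$. If $h\notin\{i,j\}$, this gives $|A|<2^{m-1}+d$. If both $i$ and $j$ can serve as $h$, then $x_i=x_j$ with fewer than $2d$ exceptions, and $|A|<2^{m-1}+2d$. Both conclusions contradict~\eqref{dense}. So $h$ is unique, and we may assume $h=j$. Thus $|T_i\setminus T_j|<d$, and $T_i\cup T_j$ is far from every $T_{h'}$ with $h'\ne j$.

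Suppose that some $w\in K_i$ has a neighbor $y$ and a non-neighbor $y'$ in $K_j\cap U$. Take a standard family with $b_j=y$ and $b_i\ne w$. The seed $\{w,y'\}$ is adjacent to $\{b_j\}$, and its trace is far from the traces of all other members. It could therefore be added, which is impossible.

Finally, suppose that $\{i',j'\}$ is a second loose pair, named in the same way. Each of the subcubes $\{x_i=1,\ x_j=0\}$ and $\{x_{i'}=1,\ x_{j'}=0\}$ contains the vectors of fewer than $d$ vertices of $A$. Each is a quarter of $\{0,1\}^m$. Together they involve at least three coordinates, so their intersection is at most an eighth of the cube, and their union is at least three eighths. This contradicts~\eqref{dense}.
\end{proof}

Let $h\in I$, and assume $h\neq i$ if there is a loose pair $\{i,j\}$ named as in Claim~2. The vertices of $K_h\cap U$ have the same trace on $A$. By Claim~1 they have the same neighbors in $K_0$, $K_*$ and $K_h$. By Claim~2 and the definition of loose pairs, they have the same neighbors in every other $K_{h'}$ with $h'\in I$. They can therefore differ only on $B$, and irreducibility gives
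\begin{equation}\label{cluster}
|K_h\cap U|\le 2^{m-t}.
\end{equation}

Suppose first that there is a loose pair $\{i,j\}$, so that $t\ge2$. Counting vectors and using $|T_i\setminus T_j|<d$, we find $|A|\le\frac34 2^m+d$ and $|T_i|\le\frac14 2^m+d$. Both $(A\cup K_0)\cap U$ and $(A\setminus T_i)\cup(K_i\cap U)$ are independent, so~\eqref{nearmax} yields
$$|(A\cup K_0)\cap U|\le \tfrac34\,2^m+d+p,\qquad |K_i\cap U|\le \tfrac14\,2^m+d+p .$$
By~\eqref{cluster}, the remaining vertices of $U$ number at most $(t-1)2^{m-t}+|B|\le\frac14 2^m+k$. Altogether,
$$|U|\le \tfrac54\,2^m+2d+2p+k\le\tfrac58\,2^\ell+4k^7 ,$$
which is the first outcome.

Suppose now that there is no loose pair. The set $A\cup K_0$ is independent. Each of its vertices in $U$ is complete to $K_*$ and is complete or anticomplete to each of $K_1,\dots,K_m$. By irreducibility there are at most $2^m$ such vertices. With~\eqref{cluster} we obtain
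$$|U|\le 2^m+t\,2^{m-t}+(m-t)\le 3\cdot 2^{m-1}+m-1=g(\ell).$$
The second inequality is strict unless $t=1$.

If equality holds and $U=V$, then $K_*=\emptyset$ and $|B|=k-2$, and we may assume $I=\{1\}$. Split $A\cup K_0$ into the set $L_0$ of vertices anticomplete to $K_1$ and the set $L_1$ of vertices complete to $K_1$. Equality means that in each of $L_0$, $L_1$ and $K_1$, every subset of $B$ occurs exactly once as a neighborhood in $B$. Hence $G$ is isomorphic to $G(G[B])$, with layers $L_0$, $L_1$ and $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $\ell=\rho(U)$ that every $U\subseteq V$ satisfies
\begin{equation}\label{induction}
|U|\le\tfrac34\,2^{\ell}+4\ell k^7 .
\end{equation}
This is clear for $\ell=0$. For $\ell\ge1$, choose $A$ as in~\eqref{nearmax}. If $|A|\le\frac5{16}2^\ell+2d$, then Lemma~\ref{peel} and the induction hypothesis for $U'$ give
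$$|U|\le \tfrac5{16}\,2^\ell+2d+kp+\tfrac34\,2^{\ell-1}+4(\ell-1)k^7 .$$
As $2d+kp\le 4k^7$, it follows that
\begin{equation}\label{slack}
|U|\le\tfrac{11}{16}\,2^\ell+4\ell k^7 .
\end{equation}
Otherwise Lemma~\ref{rigid} applies, and its first outcome implies~\eqref{slack} as well. So in every case either~\eqref{slack} or the second outcome of Lemma~\ref{rigid} holds. Each of them implies~\eqref{induction}. Taking $U=V$ proves the first statement.

Now let $k\ge52$. Then $2^k>64k^8$, because $2^{52}>4\cdot10^{15}>64\cdot 52^8$ and $2^k/k^8$ increases for $k\ge 12$. Hence $\frac{11}{16}2^k+4k^8<g(k)$. If $n\ge g(k)$, then~\eqref{slack} fails for $U=V$, so the second outcome of Lemma~\ref{rigid} holds. It gives $n=g(k)$ and $G\cong G(F)$ for some $F$ on $k-2$ vertices. The converse is Proposition~\ref{construction}.
\end{proof}

\subsection{The least achromatic number for a given order}
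M\'at\'e's formulation of the problem fixes the number of vertices. In these terms the answer is as follows.

\begin{corollary}\label{inverse}
For $n\ge 2^{52}$, the least achromatic number of an irreducible graph on $n$ vertices is the least integer $k$ with $3\cdot2^{k-2}+k-2\ge n$. In particular, every such graph satisfies $\Psi(G)>\log_2 n$.
\end{corollary}
\begin{proof}
By the first part of Theorem~\ref{main}, an irreducible graph with achromatic number at most $51$ has at most $3\cdot 2^{49}+4\cdot 51^8<2^{52}$ vertices. So the second part applies to every irreducible graph $G$ on $n$ vertices, and it gives $n\le g(\Psi(G))<2^{\Psi(G)}$.

Conversely, let $k$ be least with $g(k)\ge n$, and let $F$ have $k-2$ vertices. Only $4k-5<n$ vertices of $G(F)$ belong to $F$ or have the form $(i,S)$ with $|S|\le1$. These were the only vertices used to distinguish neighborhoods in Proposition~\ref{construction}. Deleting $g(k)-n$ of the others therefore leaves an irreducible graph on $n$ vertices, and its achromatic number is at most $k$ by Observation~\ref{basic}.
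\end{proof}

\section{Discussion}\label{sec:discuss}
We close with two consequences of Theorem~\ref{main} and with the part of the problem that it leaves open.

\subsection{Vertex covers and recognition}
In the terminology of~\cite{FHKS}, a class is \emph{$\tau_{K_2}$-bounded} if the vertex cover number of its members is bounded in terms of their achromatic number. Because $\Psi(K_{n,n})=2$, this fails for the class of all graphs. It holds for irreducible graphs by the theorem of Hell and Miller, and our results show that the optimal bound there is $\Theta(2^k)$. The upper bound is Theorem~\ref{main}, and for the lower bound note that $G(F)$ contains $K_{2^{k-2},2^{k-2}}$.

Choosing one vertex for each distinct neighborhood in an arbitrary graph $G$ gives an irreducible induced subgraph. So if $G$ has more than $3\cdot2^{k-2}+4k^8$ distinct neighborhoods, then $\Psi(G)>k$. Otherwise, keep at most $k+1$ vertices with each neighborhood. This does not change whether $\Psi(G)>k$, since no class of a partial complete coloring needs two twins. The recognition problem studied in~\cite{FHHM} thus reduces to graphs with $O(k2^k)$ vertices, where M\'at\'e's estimate gives $k^{O(k)}$.

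\subsection{Small values}
Some lower bound on $k$ is necessary in the second part of Theorem~\ref{main}. The disjoint union of $\binom{k+1}{2}-1$ edges and one isolated vertex is irreducible, has achromatic number $k$, and has $k^2+k-1$ vertices. This exceeds $g(k)$ for $2\le k\le5$. We have not optimized the polynomial terms in the proof, and we do not know whether $v(k)=g(k)$ already holds for every $k\ge6$.

\end{document}
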